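\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Scalar-field cosmologies with a minimum of arbitrary order: stability without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Negatively curved FRW models whose scalar field approaches a zero minimum of the potential expand forever and become empty. We show that this behaviour survives the removal of all symmetry. The potential is any smooth non-negative function with a zero of finite order $2n$, the slices are closed hyperbolic manifolds, and a perfect fluid with $1<\gamma<4/3$ may be present. For $n=1,2$ all these FRW solutions are future nonlinearly stable. For $n\geq3$ almost all are stable, and all are if the first Laplace eigenvalue exceeds $(2n-3)/(n-1)^2$. The perturbed universes are future geodesically complete and approach the Milne model. We obtain decay rates for the field, which for $n\geq3$ becomes homogeneous and self-similar.
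\end{abstract}

\section{Introduction}

The potential of a cosmological scalar field is rarely known in detail, so conclusions that hold for a whole class of potentials are of particular value. Miritzis \cite{mi} obtained such conclusions for flat and negatively curved Friedmann-Robertson-Walker (FRW) models with a perfect fluid. If $V\geq0$ has a single well with minimum $V(0)=0$, and the initial energy lies below the rim of the well, then the universe expands forever and $\rho$, $H$ and $\phi$ tend to zero. The minimum may be degenerate. Later work refined the homogeneous theory \cite{re,ahu,lkm}. In particular, for $k=-1$, $\gamma>2/3$ and a nondegenerate minimum, the curvature eventually dominates \cite{gmp}.

Much less is known without symmetry. Positive nondegenerate minima were treated by Ringstr\"om \cite{ri08}. At a zero minimum the expansion is not accelerated, and for $k=-1$ the limiting geometry is the Milne model. Andersson and Moncrief proved its stability in vacuum \cite{am04,am11}. Their theorem was extended to collisionless matter \cite{af}, to free massless fields \cite{bfk} and to fluids with $1<\gamma<4/3$ \cite{foow}. The results closest to ours are those of Wang \cite{wa} and of Fajman and Wyatt \cite{fw}, for the potential $V=m^2\phi^2/2$. We know of no earlier stability theorem of this kind for a degenerate zero minimum, even for $V=\phi^4$.

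Here we treat a zero minimum of any finite order $2n$, together with a fluid. This includes every analytic potential with an isolated zero minimum. Our main result, Theorem \ref{main}, says that a $k=-1$ FRW solution with closed slices and $\phi\to0$ is future nonlinearly stable. For $n\leq2$ there is no further hypothesis. For $n\geq3$ we either assume a lower bound on the first Laplace eigenvalue or exclude a set of FRW solutions of measure zero. The degenerate cases are not perturbations of a linear problem. A free massless field would tend to a constant, whereas here the self-interaction remains as important as the expansion and drives the field to zero like $t^{-1/(n-1)}$. We control it through an equation for the rescaled field, whose solution is not small.

In Section 2 we put the field equations in a form suited to energy estimates. Section 3 determines the asymptotics of the FRW solutions, and Section 4 proves their stability. Section 5 describes the cases that remain open.

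\section{Scalar-field cosmologies in Gaussian coordinates}

Let $(M,h)$ be a closed connected $3$-manifold of constant curvature $-1$, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta_h$. We assume throughout that $V$ is smooth and non-negative, with
\begin{equation}
V(\phi)=\frac{c}{2n}\phi^{2n}\bigl(1+O(\phi)\bigr),\qquad c>0,\quad n\geq1. \label{pot}
\end{equation}
The fluid has four-velocity $U$ and pressure $(\gamma-1)\rho$, where $1<\gamma<4/3$. Either $\rho>0$ everywhere or $\rho\equiv0$; in the second case all fluid quantities below are to be omitted. With $8\pi G=1$, the field equations are
\begin{equation}
\Ric(\mathbf g)=d\phi\otimes d\phi+V\mathbf g+\gamma\rho\,U^\flat\otimes U^\flat+\bigl(1-\tfrac\gamma2\bigr)\rho\,\mathbf g,\qquad \Box_{\mathbf g}\phi=V_\phi, \label{ein}
\end{equation}
together with the Euler equations.

Initial data are always smooth and satisfy the constraints. We measure the induced metric and $\phi$ in $H^5$. We measure the second fundamental form, the normal derivative of $\phi$, $\log\rho$ and the spatial part of $U$ in $H^4$. In wave coordinates the system is symmetric hyperbolic, and we use two standard consequences \cite{cb,ri09,ka}. First, data have a unique maximal globally hyperbolic development. Second, Cauchy stability holds: if a smooth solution exists on $[t_1,t_0]\times M$, then data close to its data at $t_1$ have a development containing a Cauchy surface on which the induced data are close to its data at $t_0$, in the same norms.

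We work in Gaussian coordinates,
\[
\mathbf g=-dt^2+t^2g(t),\qquad T=\log t .
\]
The Milne model is $g=h$, $\phi=\rho=0$. This gauge was used for the Milne model by Wang and Yuan \cite{wy}. A dot denotes $\partial_t$, a prime denotes $\partial_T$, and $\nabla$, $\Delta$ and traces refer to $g$. Put
\[
A=\tfrac12g',\qquad\theta=\operatorname{tr}A,\qquad P=\Ric(g)+2g,\qquad F=-P-A-\theta g,
\]
\[
B=d^\nabla A,\qquad\text{where}\quad(d^\nabla X)_{kij}=\nabla_kX_{ij}-\nabla_iX_{kj}.
\]
Let $D$ be the time derivative that preserves $g$, so that $DX=X'+AX$ on vectors. Write $\sigma$, $J$ and $S$ for the components $\Ric(\mathbf g)(\partial_T,\partial_T)$, $\Ric(\mathbf g)(\partial_T,\partial_i)$ and $\Ric(\mathbf g)(\partial_i,\partial_j)$. The evolution, Raychaudhuri and Codazzi equations become
\begin{align}
DA+A&=F+S-\theta A,\label{eA}\\
\theta'+\theta&=-\sigma-|A|^2,\label{eth}\\
\dv A&=d\theta+J.\label{cod}
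\end{align}

We write $X*Y$ for a linear combination of contractions of $X\otimes Y$ and $g$. The variation formula for the Ricci tensor reads
\[
\Ric_{ij}'=-\nabla^kB_{kij}+\nabla_j(\dv A-d\theta)_i+[\nabla^k,\nabla_j]A_{ik}.
\]
In three dimensions the Riemann tensor is that of constant curvature $-1$ plus $g*P$. The last term is therefore $-3A+\theta g+P*A$, and
\[
DP=-\dv B+A+\theta g+\nabla J+P*A .
\]
Combining this with (\ref{eA}) and (\ref{eth}), and applying $d^\nabla$ to (\ref{eA}), we obtain
\begin{align}
DF+F&=\dv B-S+\sigma g-\nabla J+P*A+A*A,\label{eF}\\
DB+B&=d^\nabla F+d^\nabla S+A*\nabla A.\label{eB}
\end{align}
This pair plays the role of the Bianchi equations in \cite{am04,wa}.

For the fluid put $\kappa=\gamma-1$, $\rho=t^{-3\gamma}e^{\gamma\zeta}$ and $U=\Gamma\partial_t+t^{-1}v$, where $\Gamma=(1+|v|^2)^{1/2}$. With $L=\Gamma D+\nabla_v$ and $Q=I-\Gamma^{-2}v\otimes v$, the Euler equations are
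\begin{equation}
\begin{aligned}
\kappa L\zeta+\kappa\bigl(\Gamma^{-1}v\cdot Dv+\dv v\bigr)&=-\kappa\Gamma\theta,\\
QLv+\kappa\bigl(\Gamma^{-1}\zeta'v+\nabla\zeta\bigr)&=-(1-3\kappa)\Gamma^{-1}v-\Gamma QAv .
\end{aligned}\label{eul}
\end{equation}

For the scalar field put
\[
u=t^\beta\phi,\qquad \beta=\begin{cases}3/2,&n=1,\\1/(n-1),&n\geq2,\end{cases}\qquad\alpha=2-2\beta,\qquad b=\beta(2-\beta).
\]
Then
\begin{equation}
u''+\alpha u'-\Delta u-bu+t^{2+\beta}V_\phi(t^{-\beta}u)=-\theta(u'-\beta u).\label{eu}
\end{equation}
By (\ref{pot}) there is a smooth function $\Psi$ such that
\begin{equation}
t^{2+\beta}V_\phi=\begin{cases}ct^2u+t^{1/2}u^2\Psi(\phi),&n=1,\\ cu^{2n-1}+t^{-\beta}u^{2n}\Psi(\phi),&n\geq2.\end{cases}\label{force}
\end{equation}
For $n\geq2$ we set
\[
\Phi(u)=\frac{c}{2n}u^{2n}-\frac b2u^2,\qquad f=\Phi_u .
\]
The zeros of $f$ are $0$ and $\pm u_*$, where $cu_*^{2n-2}=b$. We have $f_u\geq f_u(0)=-b$ and $f_u(\pm u_*)>0$. Note that $\alpha=0$ for $n=2$ and $\alpha>0$ for $n\geq3$. Finally, the energy density of the field is $\rho_\phi=\frac12\dot\phi^2+\frac12t^{-2}|\nabla\phi|^2+V$.

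\section{Negatively curved FRW with a minimum of arbitrary order}

For an FRW solution with scale factor $a$ we have $g=(a/t)^2h$, $A=\theta g/3$ and $\theta=3(tH-1)$. The solutions $\phi\sim\pm u_*t^{-\beta}$ found below are the analogues, for a curvature dominated background, of the scaling solutions of Liddle and Scherrer \cite{ls}.

\begin{proposition}\label{frw}
Consider an expanding $k=-1$ FRW solution with $\phi\to0$ as $t\to\infty$. Then $a/t\to1$, $\theta\to0$ and $t^2\rho\to0$. Moreover:

(i) if $n=1$, then $u$ and $u'/t$ are bounded;

(ii) if $n=2$, then $u$ and $u'$ are bounded;

(iii) if $n\geq3$, then $(u,u')\to(u_\infty,0)$ with $u_\infty\in\{0,\pm u_*\}$.

\noindent In case (iii), call the solution \emph{exceptional} if $u_\infty=0$. The data $(\phi,\dot\phi,H,\rho)$ of exceptional solutions form a set of Lebesgue measure zero. The same holds among the data with $\rho=0$.
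\end{proposition}

\begin{proof}
Put $N=\log a$, $X=a^2\rho_\phi$ and $Y=a^2H\phi\dot\phi$. The Friedmann equation is $\dot a^2=1+(X+a^2\rho)/3$, and $a^2\rho$ is proportional to $a^{2-3\gamma}$. Hence $a\to\infty$ and $|Y|\leq C|\phi|(1+X)$ at late times. The field equations give $|\dot H|\leq3H^2$ and
\[
\frac{dX}{dN}=2a^2(V-\dot\phi^2),\qquad
\frac{dY}{dN}=a^2(\dot\phi^2-\phi V_\phi)+\Bigl(\frac{\dot H}{H^2}-1\Bigr)Y .
\]
Since $\phi V_\phi=(2n+O(\phi))V$, the function $W=X+\frac32Y$ satisfies, at late times,
\[
\frac{dW}{dN}\leq-X+C|\phi|(1+X)\leq-\frac W2+C|\phi|,\qquad X\leq2W+C|\phi| .
\]
Thus $X\to0$, and (\ref{pot}) gives $\phi=O(a^{-1/n})$. Inserting this in the same inequalities yields $X=O(a^{-1/(3n)})$. It follows that $\dot a-1$, $a/t-1$ and $\theta$ are $O(t^{-1/(3n)})$. In particular $|\theta|$, $|\phi|$ and $X^{1/2}$ are integrable with respect to $T$.

If $n=1$, then by (\ref{eu}) the function $e=u^2+u'^2/(ct^2)$ satisfies $e'\leq C(t^{-1}+|\theta|+t|\phi|)e$. Since $t|\phi|\leq CX^{1/2}$, this proves (i).

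If $n\geq2$, let $G(T,u)=t^{2+2\beta}V(t^{-\beta}u)$. Then $G=\frac c{2n}u^{2n}(1+O(\phi))$ and $\partial_TG=O(|\phi|G)$. For a large constant $C_0$, the function $e=\frac12u'^2-\frac b2u^2+G+C_0$ is comparable to $1+u'^2+u^{2n}$ at late times. It satisfies $e'\leq C(|\theta|+|\phi|)e$. Hence $u$ and $u'$ are bounded, which proves (ii).

For (iii) we use the following fact. Suppose that $\alpha>0$ and that bounded functions $x,y$ satisfy
\begin{equation}
x'=y+e_1,\qquad y'=-\alpha y-f(x)+e_2,\label{ode}
\end{equation}
where $e_1,e_2$ are integrable and tend to zero. Then $(x,y)\to(x_\infty,0)$ with $f(x_\infty)=0$. The argument is that of \cite[Propositions 2 and 3]{mi}. The derivative of
\[
\Lambda(x,y)=\tfrac12y^2+\Phi(x)
\]
is $-\alpha y^2$ plus an integrable function, so $\Lambda$ converges and $y\in L^2$. As $y'$ is bounded, $y\to0$. Then $\Phi(x)$ converges, and so does $x$, because the level sets of $\Phi$ are finite. Finally $y'\to-f(x_\infty)$, which must vanish. By (\ref{eu}) and (\ref{force}), this fact applies to $(x,y)=(u,u')$.

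It remains to consider the exceptional solutions. With $z=t^{-\beta}$ and $r=t^2\rho$, equation (\ref{eu}) and
\[
z'=-\beta z,\qquad r'=(2-3\gamma-\gamma\theta)r,
\]
\[
\theta'=-\theta-\tfrac13\theta^2-\tfrac{3\gamma-2}2r+z^2\bigl(G-(u'-\beta u)^2\bigr)
\]
form a smooth autonomous system for $(u,u',\theta,r,z)$. Its eigenvalues at the origin are $\beta$, $\beta-2$, $-1$, $2-3\gamma$ and $-\beta$. Exceptional solutions lie on the stable manifold, which has codimension one. For $t>0$ these variables are diffeomorphic to $(\phi,\dot\phi,H,\rho,t)$, and being exceptional does not depend on the origin of $t$. The assertion follows from Fubini's theorem. The same proof works on the invariant set $r=0$.
\end{proof}

\section{Perturbations without symmetry}

In this section we assume $\|g-h\|_{C^2}\leq1/2$, where $C^2$ refers to $h$. We write $|X|_\infty$ for the supremum norm, $\|X\|_k$ and $(X,Y)_k$ for the $H^k$ norm and inner product defined by $g$, and $\langle z\rangle$ for the mean value of a function. Since the volume form has logarithmic derivative $\theta$,
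\begin{equation}
\langle z\rangle'=\langle z'\rangle+\bigl\langle\theta(z-\langle z\rangle)\bigr\rangle .\label{mean}
\end{equation}

The Poincar\'e inequality and the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ hold with uniform constants. The interpolation inequalities of Hamilton \cite[Section 12]{ha}, whose constants do not depend on the metric, give
\begin{equation}
\begin{gathered}
\|X\|_j\leq C\|X\|_0^{1-j/k}\|X\|_k^{j/k}\qquad(0\leq j\leq k),\\
\|\nabla^iX*\nabla^jY\|_0\leq C\bigl(|X|_\infty\|Y\|_{i+j}+|Y|_\infty\|X\|_{i+j}\bigr).
\end{gathered}\label{moser}
\end{equation}
They also give $\|\psi(X)-\psi(0)\|_k\leq C(|X|_\infty)\|X\|_k$ for smooth $\psi$.

We commute derivatives by two rules. First,
\[
D\nabla^jX=\nabla^jDX+\sum_{i\leq j}\nabla^iA*\nabla^{j-i}X .
\]
Second, reordering the derivatives in $\nabla^{j+1}X$ produces the terms
\[
g*\nabla^{j-1}X+\sum_{i\leq j-1}\nabla^iP*\nabla^{j-1-i}X .
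\]
We call the first of these the constant curvature term. If $X$ is a function, terms with no derivative on $X$ are absent from both rules.

Put $\omega=\sqrt c\,t$ if $n=1$ and $\omega=1$ if $n\geq2$, and take $t$ so large that $\omega\geq1$. Our norms are
\begin{gather*}
\cG_k=\|P\|_k+\|A\|_{k+1},\qquad\cM_k=\|(\sigma,J,S)\|_{k+1},\qquad\cZ_k=\|v\|_{k+1}+\|\nabla\zeta\|_k,\\
\cU_k^2=\|u'\|_{k+1}^2+\|\nabla u\|_{k+1}^2+\omega^2\|u\|_{k+1}^2,\qquad\cV_k=\cU_k/\omega .
\end{gather*}
We also set $r=t^{2-3\gamma}e^{\gamma\langle\zeta\rangle}$. By (\ref{ein}), the tensors $\sigma,J,S$ are sums of quadratic terms in $(\phi',\nabla\phi)$, multiples of $t^2V$, and $t^2\rho$ times smooth functions of $v$. Hence, if $|\phi|_\infty\leq1$, $\cZ_2\leq1$ and $k\geq2$,
\begin{equation}
\cM_k\leq Ct^{-2\beta}\omega^2(1+\cV_2)^{2n-1}\cV_k+Cr(1+\cZ_k).\label{matter}
\end{equation}

We first estimate the geometry, the fluid and the field separately.

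\begin{proposition}\label{geo}
Let $k\geq2$ and $0<\eta<1$. There is an energy $\cN_k$ such that, as long as $\cG_2\leq1$,
\[
C^{-1}\cN_k\leq\cG_k\leq C(\cN_k+\cM_k),\qquad
\cN_k'\leq-(1-\eta)\cN_k+C\cG_2\cG_k+C\cM_k .
\]
\end{proposition}

\begin{proof}
For small $\mu>0$ define
\[
\cN_k^2=\|\theta\|_{k+1}^2+\sum_{j=0}^k\mu^{2j}\Bigl(\|\nabla^jF\|_0^2+\tfrac12\|\nabla^jB\|_0^2+\mu^2\|\nabla^jA\|_0^2\Bigr).
\]
Clearly $\cN_k\leq C\cG_k$ and $\|P\|_k\leq C\cN_k$. For a tensor $X$ with one distinguished index, integration by parts gives
\[
\|\nabla X\|_0^2\leq\tfrac12\|d^\nabla X\|_0^2+\|\dv X\|_0^2+C(1+|P|_\infty)\|X\|_0^2 ,
\]
where $d^\nabla$ and $\dv$ act on that index. Apply this to $X=\nabla^jA$ for $j\leq k$, commute derivatives, and use (\ref{cod}) and (\ref{moser}). The result is
\[
\|A\|_{k+1}\leq C\bigl(\|B\|_k+\|\theta\|_{k+1}+\|J\|_k+\|A\|_k+\|P\|_k\bigr),
\]
which proves the upper bound for $\cG_k$.

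Now differentiate $\frac12\cN_k^2$, using (\ref{eA}), (\ref{eth}), (\ref{eF}) and (\ref{eB}). The undifferentiated terms on their left sides contribute $-\cN_k^2$. Since $B$ is antisymmetric in its first two indices,
\[
\int\Bigl(\nabla^jF\cdot\dv\nabla^jB+\tfrac12\nabla^jB\cdot d^\nabla\nabla^jF\Bigr)=0 ,
\]
so the principal terms cancel. The remaining linear geometric terms are the $F$ in (\ref{eA}) and the constant curvature terms. At order $j$ they are bounded by
\[
C\mu^{2j}\bigl(\mu^2\|\nabla^jA\|_0\|\nabla^jF\|_0+\|\nabla^{j-1}B\|_0\|\nabla^jF\|_0+\|\nabla^{j-1}F\|_0\|\nabla^jB\|_0\bigr),
\]
where the last two products occur only for $j\geq1$. Their sum is at most $C\mu\cN_k^2$ with $C$ independent of $\mu$, and we choose $C\mu\leq\eta$. The matter terms contribute at most $C\cM_k\cN_k$. All other terms come from quadratic expressions in $A,\nabla A,P$ and contribute at most $C\cG_2\cG_k\cN_k$, by (\ref{moser}).
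\end{proof}

The decay of the fluid was first established in \cite{foow}. We give a direct proof in the present gauge, using the familiar device of adding a small cross term to the energy, as in \cite{am11}.

\begin{proposition}\label{flu}
Suppose that $\cG_2+\cZ_2$ is below a fixed small constant. Then $|\langle\zeta\rangle'|\leq C(\cG_2+\cZ_2^2)$. For each $k\geq2$ there are $c_k>0$ and an energy $\tilde\cZ_k$, comparable to $\cZ_k$, such that
\[
\tilde\cZ_k'\leq-c_k\tilde\cZ_k+Ce_k,\qquad e_k:=(\cG_2+\cZ_2)\cZ_k+\cG_k .
\]
\end{proposition}

\begin{proof}
With $Z=(\zeta,v)$, the left side of (\ref{eul}) is $\mathbb A^0DZ+\mathbb A^i\nabla_iZ$. The matrices are symmetric and depend smoothly on $v$ alone, and $\mathbb A^0=\operatorname{diag}(\kappa,I)$ at $v=0$. Solving for the time derivatives gives
\begin{equation}
\zeta'+\dv v=N_1,\qquad Dv+(1-3\kappa)v+\kappa\nabla\zeta=N_2,\qquad\|N_i\|_k\leq Ce_k .\label{lin}
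\end{equation}
The bound on $\langle\zeta\rangle'$ follows from this and (\ref{mean}). Also $E_0=\kappa\|\zeta-\langle\zeta\rangle\|_0^2+\|v\|_0^2$ satisfies
\[
E_0'\leq-2(1-3\kappa)\|v\|_0^2+Ce_k\cZ_k .
\]

For $1\leq j\leq k+1$ put $\ell_j^2=\|v\|_0^2+\sum_{1\leq i<j}\|\nabla^iZ\|_0^2$. Apply $\nabla^j$ to (\ref{eul}). The constant curvature terms are bounded in $L^2$ by $C\ell_j$. By (\ref{moser}) and (\ref{lin}), the other commutators, and the sources other than $-(1-3\kappa)\nabla^jv$, are bounded by $Ce_k$. Symmetry of the matrices then gives
\[
\frac d{dT}\int\mathbb A^0\nabla^jZ\cdot\nabla^jZ\leq-2(1-3\kappa)\|\nabla^jv\|_0^2+C\ell_j\|\nabla^jZ\|_0+Ce_k\cZ_k .
\]
From (\ref{lin}), with one integration by parts in the term containing $\nabla^j\zeta'$,
\[
\frac d{dT}\int\nabla^{j-1}v\cdot\nabla^{j-1}\nabla\zeta\leq-\kappa\|\nabla^j\zeta\|_0^2+C\|\nabla^jv\|_0^2+C\ell_j\|\nabla^j\zeta\|_0+Ce_k\cZ_k .
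\]
Let $E_j$ be the first integral plus a small multiple of the second. Since $0<\kappa<1/3$, there is $c_0>0$ such that
\[
E_j'\leq-c_0\|\nabla^jZ\|_0^2+C\ell_j^2+Ce_k\cZ_k .
\]
Take $\tilde\cZ_k^2=\sum_{j=0}^{k+1}\mu^jE_j$ with $\mu$ small. Each $\ell_j^2$ is then absorbed by the negative terms of lower order. The Poincar\'e inequality shows that $\tilde\cZ_k$ is comparable to $\cZ_k$.
\end{proof}

\begin{proposition}\label{wave}
For $k\geq0$,
\begin{multline*}
\tfrac12(\cU_k^2)'=(u',\,u''-\Delta u+\omega^2u)_{k+1}+\omega\omega'\|u\|_{k+1}^2\\
+O\Bigl(\|u'\|_{k+1}\|u\|_{k+1}+(\cG_2\cU_k+\cG_k\cU_2)\cU_k\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
For $j\leq k+1$, differentiate $\|\nabla^ju'\|_0^2+\|\nabla^{j+1}u\|_0^2+\omega^2\|\nabla^ju\|_0^2$ and integrate by parts in the middle term. The constant curvature term in $\Delta\nabla^ju-\nabla^j\Delta u$ is $g*\nabla^ju$, and it gives the first error. The other commutators contain at most $k+1$ derivatives of $A$ or $k$ derivatives of $P$, because $u$ is a function. By (\ref{moser}) they give the second error.
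\end{proof}

For $n=2$ we shall also need the Strichartz estimate of Tataru \cite{ta}, whose constant depends only on ellipticity and on bounds for two derivatives of the coefficients. By a partition of unity it takes the following form. If $g_0$ is a time-independent metric with $\|g_0-h\|_{C^2}\leq1/2$ and $I$ is an interval of length at most one, then
\begin{equation}
\|z\|_{L^4(I;L^{12})}\leq C\Bigl(\sup_I\bigl(\|z\|_{H^1}+\|z'\|_{L^2}\bigr)+\|z''-\Delta_{g_0}z\|_{L^1(I;L^2)}\Bigr),\label{str}
\end{equation}
where $C$ depends only on $(M,h)$.

We can now solve the equations from a late initial time. Put $\delta=\frac14\min\{1,\beta\}$. The number $R$ below is arbitrary, so for $n=2$ the rescaled field may be large and far from homogeneous.

\begin{proposition}\label{late}
Let $R>0$. If $n\geq3$, fix a zero $u_0$ of $f$ with $\lambda_1+f_u(u_0)>0$. There is $\epsilon>0$ with the following property. Suppose that data at a time $t_0$ satisfy
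\[
t_0^{-2\delta}\leq\epsilon,\qquad\|g-h\|_{C^2}+\cG_3+\cZ_3+r\leq\epsilon,\qquad\cV_3\leq R,
\]
and, if $n\geq3$, also $\|u-u_0\|_1+\|u'\|_0\leq\epsilon$. Then Gaussian coordinates with $t\in[t_0,\infty)$ cover the future of the data, and the development is future causally geodesically complete. The following hold uniformly on $M$ as $t\to\infty$.

(a) There is a hyperbolic metric $g_\infty$ such that, for every $\eta>0$,
\[
\|g-g_\infty\|_{C^2}+|A|_\infty=O\bigl(t^{-\min\{1,2\beta\}+\eta}\bigr).
\]

(b) If the fluid is present, $v\to0$ and $t^{3\gamma}\rho$ tends to a positive constant.

(c) If $n=1$, then $\phi=O(t^{-3/2})$ and $\rho_\phi=O(t^{-3})$. If $n=2$, then $\phi=O(t^{-1}\log^2t)$ and $\rho_\phi=O(t^{-4}\log^{50}t)$. If $n\geq3$, then
\[
t^\beta\phi\to u_\infty,\qquad t^{2+2\beta}\rho_\phi\to\frac{3\beta^2u_\infty^2}{2(1+\beta)},
\]
where the constant $u_\infty$ is a zero of $f$, and $u_\infty=u_0$ if $u_0\neq0$.
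\end{proposition}

\begin{proof}
Put $T_0=\log t_0$ and $s=T-T_0$. For a constant $K>2R$, let $[T_0,T_1)$ be the maximal interval on which the solution exists in Gaussian coordinates and satisfies
\begin{equation}
\|g-h\|_{C^2}\leq\tfrac12,\quad\cG_3\leq\epsilon^{1/2}e^{-\delta s},\quad\cZ_3\leq\epsilon^{1/4},\quad\cV_3\leq K(1+s)^{25}.\label{boot}
\end{equation}
We choose $K$ first and $\epsilon$ afterwards. Constants $C$ may depend on $R$ but not on $K$ or $\epsilon$, and constants $C_K$ may also depend on $K$. Call a quantity \emph{negligible} if it is bounded by $C_K\epsilon^{1/2}e^{-\delta s/2}$. We have $t^{-2\delta}\leq\epsilon e^{-2\delta s}$. Hence any polynomial in $\cV_3$, multiplied by $\cG_3$, $t^{-\beta}$ or $t^{-1/2}$, is negligible. In particular $|\phi|_\infty\leq1$. For small $\epsilon$, a negligible quantity and its integral are both less than one.

\emph{Step 1: geometry and fluid.} Since $3\gamma-2>1$, Proposition \ref{flu} gives $r'=(2-3\gamma+\gamma\langle\zeta\rangle')r\leq-r$. By (\ref{matter}), $\cM_3\leq C_K\epsilon e^{-3\delta s/2}$. Proposition \ref{geo} with $\eta=1/2$, and then Proposition \ref{flu}, yield
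\[
\cG_3\leq C_K\epsilon e^{-\delta s},\qquad\cZ_3\leq C\epsilon^{1/2}e^{-\delta's}
\]
for some $\delta'>0$. Also $\|g'\|_{C^2}\leq C\|A\|_4\leq C\cG_3$, so $\|g-h\|_{C^2}\leq C\epsilon^{1/2}$. The first three bounds in (\ref{boot}) are thus strictly improved.

\emph{Step 2: the case $n=1$.} By (\ref{eu}) and (\ref{force}),
\[
u''-\Delta u+\omega^2u=u'+\tfrac34u-\theta\bigl(u'-\tfrac32u\bigr)-t^{1/2}u^2\Psi(\phi).
\]
We have $\omega'=\omega$, $\|u\|_4\leq\cV_3$ and $\|u'\|_4^2+\omega^2\|u\|_4^2\leq\cU_3^2$. Proposition \ref{wave} therefore gives
\[
\cV_3'\leq C\bigl(t^{-1}+\cG_3+t^{-1/2}\cV_3\bigr)\cV_3 .
\]
The right side is negligible, so $\cV_3\leq R+1$.

For $n\geq2$, equations (\ref{eu}) and (\ref{force}) read
\begin{equation}
u''+\alpha u'-\Delta u+f(u)=e,\qquad\|e\|_4\text{ negligible}.\label{model}
\end{equation}
In the next two steps we prove that
\begin{equation}
\|u\|_0\leq C,\qquad(1+|u|_\infty)^{2n-2}\leq C(1+s)^4.\label{low}
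\end{equation}

\emph{Step 3: the case $n=2$.} Here $\alpha=0$, so $\int\bigl(\frac12u'^2+\frac12|\nabla u|^2+\Phi(u)\bigr)$ has negligible derivative. Since $\Phi(u)\geq u^2-C$, we get $\|u'\|_0+\|u\|_1\leq C$. Then $\|f(u)\|_0\leq C$, because $H^1\subset L^6$.

Let $I\subset[T_0,T_1)$ have length at most one, and let $g_0$ be the value of $g$ at its left endpoint. On $I$, the norm $\|(\Delta-\Delta_{g_0})u\|_0\leq C\|g-g_0\|_{C^1}\|u\|_2$ is negligible. Hence (\ref{str}) gives $\|u\|_{L^4(I;L^{12})}\leq C$.

Put $E=1+\cU_0^2$. By H\"older's inequality and the $H^1$ bound,
\[
\|u^2\nabla u\|_0\leq\|u\|_{L^{12}}^2\|\nabla u\|_0^{1/2}\|\nabla u\|_{L^6}^{1/2}\leq C\|u\|_{L^{12}}^2E^{1/4}.
\]
Proposition \ref{wave} with $k=0$ gives $E'\leq CE^{1/2}(1+\|u^2\nabla u\|_0)$. Therefore
\[
(E^{1/4})'\leq C\bigl(1+\|u\|_{L^{12}}^2\bigr).
\]
Summing over unit intervals, we find $|u|_\infty\leq CE^{1/2}\leq C(1+s)^2$. This proves (\ref{low}).

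\emph{Step 4: the case $n\geq3$.} Write
\[
x=\langle u\rangle,\qquad y=\langle u'\rangle,\qquad\xi=u-x,\qquad\chi=u'-y .
\]
For $\ell>0$, let $\mathcal D$ be the component of $\{\Lambda\leq\Phi(u_0)+\ell\}$ that contains $(u_0,0)$. It is compact. We fix $\ell$ so that $\lambda_1+f_u(x)>0$ on $\mathcal D$. This is possible for $u_0=0$ because $f_u\geq f_u(0)$ everywhere. For $u_0=\pm u_*$ it is possible because $\mathcal D$ shrinks to a point as $\ell\to0$; in that case we also arrange that $\mathcal D$ contains no other equilibrium. As $g$ is close to $h$ and $\xi$ has mean zero, there is $c_0>0$ such that, for $(x,y)\in\mathcal D$,
\begin{equation}
\int\bigl(|\nabla\xi|^2+f_u(x)\xi^2\bigr)\geq c_0\|\xi\|_1^2 .\label{coer}
\end{equation}

Let $\nu>0$ be small and independent of $K$. Consider the maximal subinterval, starting at $T_0$, on which
\begin{equation}
(x,y)\in\mathcal D,\qquad|\xi|_\infty\leq\nu(1+s)^{-1}.\label{inner}
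\end{equation}
Both conditions hold strictly at $T_0$ for small $\epsilon$, since by (\ref{moser})
\begin{equation}
|\xi|_\infty\leq C\|\xi\|_0^{3/5}\|\xi\|_5^{2/5}.\label{sup}
\end{equation}
Average (\ref{model}) and use (\ref{mean}) and $\langle f(u)\rangle=f(x)+O(|\xi|_\infty^2)$. We find that $(x,y)$ satisfies (\ref{ode}), with $e_1$ negligible and $e_2$ equal to $O(|\xi|_\infty^2)$ plus a negligible term. Consequently
\[
\Lambda(x,y)+\alpha\int_{T_0}^Ty^2\leq\Phi(u_0)+C\nu^2+C_K\epsilon^{1/2}\leq\Phi(u_0)+\ell/2 .
\]
So $(x,y)$ stays in the interior of $\mathcal D$, and $\int y^2\,dT\leq C$.

The inhomogeneous part satisfies, up to terms negligible in $H^1\times L^2$,
\[
\xi'=\chi,\qquad\chi'=-\alpha\chi+\Delta\xi-f_u(x)\xi+O\bigl(\xi^2+\langle\xi^2\rangle\bigr).
\]
For small $\mu>0$, (\ref{coer}) shows that
\[
Y=\tfrac12\int\bigl(\chi^2+|\nabla\xi|^2+f_u(x)\xi^2\bigr)+\mu\int\xi\chi
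\]
is comparable to $\|\chi\|_0^2+\|\xi\|_1^2$. Up to negligible terms,
\begin{multline*}
Y'=-(\alpha-\mu)\|\chi\|_0^2-\mu\int\bigl(|\nabla\xi|^2+f_u(x)\xi^2\bigr)-\mu\alpha\int\xi\chi\\
+\tfrac12f_{uu}(x)\,y\,\|\xi\|_0^2+O(\nu Y).
\end{multline*}
For $\mu$ small, the first three terms are at most $-3c_1Y$ with $c_1>0$. The fourth is at most $(c_1+Cy^2)Y$. For $\nu$ small, the last is at most $c_1Y$. Thus $Y'\leq(-c_1+Cy^2)Y$ plus a negligible term. Since $\int y^2\,dT\leq C$ and $Y(T_0)\leq C\epsilon^2$, there is $c_2>0$ such that
\begin{equation}
Y\leq C_K\epsilon^{1/2}e^{-c_2s}.\label{Y}
\end{equation}
Now (\ref{sup}) and (\ref{boot}) give
\[
|\xi|_\infty\leq C_K\epsilon^{3/20}e^{-3c_2s/10}(1+s)^{10},
\]
which strictly improves (\ref{inner}) for small $\epsilon$. Hence (\ref{inner}) holds on all of $[T_0,T_1)$. In particular $|u|_\infty\leq C$, and (\ref{low}) follows.

\emph{Step 5: higher derivatives for $n\geq2$.} Put $E=1+\cU_3^2$. By (\ref{moser}) and (\ref{low}),
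\[
\|f(u)\|_4+\|u\|_4\leq C(1+s)^4\|u\|_0^{1/5}\|u\|_5^{4/5}\leq C(1+s)^4E^{2/5}.
\]
Since $\alpha\geq0$, Proposition \ref{wave} and (\ref{model}) give $E'\leq C(1+s)^4E^{9/10}$. Therefore $\cV_3=\cU_3\leq C(1+s)^{25}$, with $C$ independent of $K$. We fix $K$ larger than $2C$ and $2(R+1)$. For every $n$, all the bounds (\ref{boot}) are now strictly improved.

\emph{Step 6: continuation.} Suppose that $T_1<\infty$, and let $k>3$. The quantities in (\ref{boot}) are bounded on $[T_0,T_1)$. With constants that may depend on $T_1$, (\ref{matter}) and (\ref{eu}) give
\[
\cM_k\leq C(1+\cU_k+\cZ_k),\qquad\|u''-\Delta u+\omega^2u\|_{k+1}\leq C(\cU_k+\cG_k).
\]
By Propositions \ref{geo}--\ref{wave}, the sum $1+\cN_k+\tilde\cZ_k+\cU_k$ satisfies a linear differential inequality, and so it is bounded. Thus all covariant derivatives of $A,u,u',\zeta,v$ are bounded. Since $g'=2A$, the metric and these fields have smooth limits at $T_1$, and the limits satisfy the constraints.

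Solve the equations locally from these data, in Gaussian coordinates. The evolution equations determine all time derivatives at $T_1$, so the two solutions join smoothly. The bounds (\ref{boot}) persist beyond $T_1$, contrary to maximality. Hence $T_1=\infty$.

The second fundamental form $t(g+A)$ is positive definite. Along a future directed causal geodesic with affine parameter $\tau$, this gives $d^2t/d\tau^2\leq0$. Since $M$ is compact, $t\to\infty$ along any such geodesic that is future inextendible, and therefore $\tau\to\infty$. The solution is thus future complete, and so it is the whole future of the data in the maximal development.

\emph{Step 7: asymptotics.} By (\ref{matter}), $\cM_3=O(t^{-\min\{1,2\beta\}+\eta})$ for every $\eta>0$. Since $\cG_2\to0$, Proposition \ref{geo} gives the same bound for $\cG_3$. Hence $g$ converges in $C^2$ at this rate. The limit satisfies $\Ric(g_\infty)=-2g_\infty$, so it is hyperbolic, and (a) follows.

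The exponential decay of $\cZ_3$ and the integrability of $\langle\zeta\rangle'$ give (b).

For (c) we use
\[
\rho_\phi=\tfrac12t^{-2-2\beta}\bigl((u'-\beta u)^2+|\nabla u|^2\bigr)+V .
\]
The cases $n=1,2$ follow from Steps 2, 3 and 5. For $n\geq3$, interpolation between (\ref{Y}) and Step 5 shows that $\xi$, $\nabla\xi$ and $\chi$ decay exponentially in $T$, uniformly on $M$. The fact proved after (\ref{ode}) then shows that $(x,y)$ tends to an equilibrium $(u_\infty,0)$ in $\mathcal D$. The limit of $t^{2+2\beta}\rho_\phi$ follows from $cu_\infty^{2n}=bu_\infty^2$.
\end{proof}

Our main result now follows.

\begin{theorem}\label{main}
Let $V\geq0$ be smooth and satisfy (\ref{pot}), and let $1<\gamma<4/3$. Consider an expanding $k=-1$ FRW solution on $M$, with or without the fluid, such that $\phi\to0$. If $n\geq3$, assume that the solution is not exceptional or that
\begin{equation}
\lambda_1>\frac{2n-3}{(n-1)^2}.\label{gap}
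\end{equation}
Then all data sufficiently close to the data on any one of its slices have a future causally geodesically complete development. To the future of some Cauchy surface, this development has the form $-dt^2+t^2g(t)$ and satisfies (a), (b) and (c) of Proposition \ref{late}. If $n\geq3$ and the FRW solution is not exceptional, then $u_\infty=\pm u_*$ is the same for all these data.
\end{theorem}

\begin{proof}
By Proposition \ref{frw}, the FRW solution has $\cV_3\leq R/2$ at late times, for some $R$. If $n\geq3$, let $u_0$ be its limit $u_\infty$. The right side of (\ref{gap}) equals $b$, so $\lambda_1+f_u(u_0)>0$ under either hypothesis. Take $\epsilon$ from Proposition \ref{late}. By Proposition \ref{frw} again, the FRW data at a sufficiently late time $t_0$ satisfy the hypotheses of Proposition \ref{late} with strict inequalities. These conditions are open in the norms of Section 2. By Cauchy stability, the development of any sufficiently close data contains a Cauchy surface on which they hold. We apply Proposition \ref{late} to that surface.
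\end{proof}

\noindent\textbf{Remark}. The Milne model itself is covered when $n\leq2$, and for $n\geq3$ under (\ref{gap}). The right side of (\ref{gap}) is at most $3/4$ and tends to zero. On a given $M$, the condition therefore holds for all but finitely many $n$.

\medskip
\noindent\textbf{Remark}. By \cite[Proposition 3 and the Remark following it]{mi}, the hypothesis $\phi\to0$ holds for the single-well potentials considered there whenever $3H^2$ is initially below both limits of $V$ at infinity. If such a potential is analytic, then almost every one of those open models, with closed slices and $1<\gamma<4/3$, is stable.

\section{Discussion and the remaining cases}

We have shown that the late time behaviour found in \cite{mi} for $k=-1$ persists on open sets of inhomogeneous data. The expansion never stops, the field reaches the minimum, and the matter becomes negligible compared with the curvature. By Mostow rigidity, $g_\infty$ is isometric to $h$. The potential enters the estimates only through the order and leading coefficient of its zero. For $n\geq3$ these two numbers fix the limit of $t^{2n/(n-1)}\rho_\phi$ for all data near a non-exceptional solution.

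The assumption of finite order cannot simply be dropped. The smooth potential $V=e^{-1/\phi^2}(2+\sin\phi^{-4})$ has critical points $\phi_j\to0$ with $V(\phi_j)>0$. The FRW solutions
\[
\phi\equiv\phi_j,\qquad a=H_j^{-1}\sinh H_jt,\qquad3H_j^2=V(\phi_j),
\]
expand exponentially. Yet their data at $t=1$ converge to those of the Milne model.

One case of finite order is left open, namely exceptional solutions with $n\geq3$ on manifolds that violate (\ref{gap}). If $\lambda_1<b$, the linearization of (\ref{model}) at $u=0$ has growing inhomogeneous modes. One would then need a large-data theory for a wave equation that is energy-critical for $n=3$ and supercritical for $n\geq4$. We make no claim in that case.

Our theorem is also narrower than \cite{mi} in two respects. The range of $\gamma$ is restricted, because Proposition \ref{flu} needs both a positive sound speed and $1-3\kappa>0$. The second restriction is natural, since radiation forms shocks from small data on linearly expanding flat backgrounds \cite{sp}. Moreover, flat models are not treated. There the matter determines the expansion rate, so it cannot be regarded as a decaying source in Proposition \ref{geo}.

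\end{document}
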